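\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{as}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{A short proof of the strong and weak convergence rates of a finite element method for SPDEs with one-sided Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The piecewise linear finite element method is considered for a parabolic stochastic partial differential equation (SPDE) on an interval, with one-sided Lipschitz drift and additive noise. Cui and Hong proved that its weak order is essentially twice its strong order. We give a short proof of this theorem that uses neither a Kolmogorov equation nor Malliavin calculus, and needs no moment bound for the nonlinear numerical solution. Once the stochastic convolutions are subtracted, one energy estimate shows that the remainders converge strongly at the doubled rate. The error of the stochastic convolution is then cut into dyadic time blocks, and each block is handled by conditioning on its past. The argument also removes the restriction on the degree of the drift, the commutativity condition on the noise, and the logarithmic factor in the strong error.
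\end{abstract}

\noindent\textbf{AMS subject classifications.} 60H35, 60H15, 65M15.

\section{Introduction}

Weak error estimates for parabolic SPDEs usually take much more work than strong ones. For globally Lipschitz coefficients, they have been derived from the Kolmogorov equation and Malliavin calculus \cite{AL16,Deb11}, and from duality in Sobolev--Malliavin spaces \cite{AKL16}. For drifts of Allen--Cahn type, we refer to \cite{BG18} for splitting schemes, to \cite{CGW21,CHS18} for spectral Galerkin methods, and to \cite{CH19,QW26} for finite element methods. The purpose of this article is to obtain the finite element result of Cui and Hong \cite{CH19} by elementary means.

Let $\OO=(0,L)$ and $\HH=L^2(\OO)$. We consider
\begin{align}\label{spde}
dX(t)+AX(t)\,dt=F(X(t))\,dt+dW(t),\quad t\in[0,T],\qquad X(0)=X_0,
\end{align}
and its finite element approximation
\begin{align}\label{fem}
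dX^h(t)+A_hX^h(t)\,dt=P^hF(X^h(t))\,dt+P^hdW(t),\qquad X^h(0)=P^hX_0.
\end{align}
Here $-A$ is the Dirichlet Laplacian, $X_0$ is a bounded function, and $F(v)=f\circ v$, where $f'$ is bounded from above and $f$ grows at most like a polynomial of degree $K$. The noise has regularity $\beta\in(0,1]$ in the sense that $\|A^{\frac{\beta-1}2}\|_{\LL_2^0}<\infty$. Precise assumptions are given in Section \ref{sec-pre}.

Our first result, Theorem \ref{strong}, is the strong estimate
\begin{align*}
\|X(t)-X^h(t)\|_{L^p(\Omega;\HH)}\le Ct^{-\frac\beta2}h^\beta,\qquad t\in(0,T].
\end{align*}
This is \cite[Theorem 3.1]{CH19}, without the logarithmic factor that appears there for $\beta\le\frac12$. As in \cite{CH19}, we write $X=Y+Z$ and $X^h=Y^h+Z^h$, where $Z$ and $Z^h$ are the stochastic convolutions, and we compare $Y^h$ with an auxiliary linear problem. A related analysis for trace-class noise is given in \cite{QW19}.

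The main result, Theorem \ref{weak}, is the weak estimate
\begin{align*}
\big|\E\big[\phi(X(t))-\phi(X^h(t))\big]\big|\le C|\phi|_{\mathcal C_b^2}\,t^{-\gamma}h^{2\gamma},\qquad t\in(0,T],\quad 0<\gamma<\beta.
\end{align*}
This contains \cite[Theorem 4.2]{CH19}, where it is also assumed that $K<5$ and, if $\beta\le\frac12$, that the covariance commutes with $A$. The proof in \cite{CH19} regularizes the drift by a splitting flow, estimates two derivatives of the solution of the regularized Kolmogorov equation, and bounds $X^h$ and its Malliavin derivative. We replace all of this by two observations on the Gaussian error $w=Z-Z^h$, which has size $h^\beta$ in $\HH$.
\begin{itemize}
\item In $H^{-1}$, $w$ has size $h^{1+\gamma}$, while $Z^h$ has size $h^{\beta-1}$ in $H^1$. By the product rule, the energy estimate already used for the strong rate then shows that $Y-Y^h$ has size $h^{2\gamma}$.
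\item The noise injected between the times $t-\tau$ and $t-\tau/2$ contributes $h^{2\gamma}\tau^{\beta/2-\gamma}$ to $w(t)$, while $X(t)$ is known at time $t-\tau$ up to an error $\tau^{\beta/2}$. Summing over dyadic $\tau$ shows that $\E\<D\phi(X(t)),w(t)\>$ has size $h^{2\gamma}$.
\end{itemize}
Taylor's formula for $\phi$ finishes the proof.

The closest earlier argument is that of Cai, Gan and Wang \cite{CGW21}, for the spectral Galerkin method and the cubic drift. The plan of estimating $Y-Y^h$ strongly and expanding $\phi$ in $Z-Z^h$ is theirs. They treat the first-order term by Malliavin integration by parts, after proving moment bounds for the numerical solution and for its Malliavin derivative. These steps are absent here. Earlier, Br\'ehier, Hairer and Stuart \cite{BHS18} removed such a term by independence of spectral modes, an argument that does not apply directly to finite elements. Gaining accuracy in negative norms is a known device, see \cite{DGK24} and, for finite elements, \cite{LXZ26}. Freezing the solution at a slightly earlier time and summing over dyadic scales are also familiar, from the study of densities \cite{DR14} and from stochastic sewing \cite{Le20}. We have not seen them used in place of integration by parts in this problem. Apart from textbook facts on the heat semigroup and Gaussian processes, we quote only the four deterministic linear estimates \eqref{inv}--\eqref{max}.

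Section \ref{sec-pre} contains the assumptions and the linear finite element estimates. The a priori bounds, the energy estimate and the strong rate are proved in Section \ref{sec-str}. Section \ref{sec-wea} proves the two observations above and deduces the weak rate.

\section{Preliminaries}\label{sec-pre}

We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for the norm and inner product of $\HH$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\OO)$. The space $\mathcal C_b^2(\HH)$ consists of the twice continuously differentiable functions $\phi:\HH\to\R$ whose first two derivatives are bounded, and $|\phi|_{\mathcal C_b^2}$ is the larger of the two bounds.

The letter $C$ denotes a constant that may depend on the data and on exponents such as $p$ and $\gamma$, but not on $h$, $t$ or $\phi$. The letter $M$ denotes a positive random variable, the same for all $t$, such that $\sup_h\E M^p<\infty$ for every $p\ge1$. Both may change from line to line.

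\subsection{Main assumptions}

\begin{as}\label{as-lap}
The operator $A=-\partial_x^2$ has domain $H^2(\OO)\cap H_0^1(\OO)$. The initial value $X_0\in L^\infty(\OO)$ is deterministic.
\end{as}

Let $\HH^r$ be the Hilbert scale with norms $\|v\|_r=\|A^{r/2}v\|$. Then $\HH^1=H_0^1(\OO)$, $\|v\|_1=\|\partial_xv\|$, and $\HH^{-1}$ is the dual of $\HH^1$. Integrating $\partial_x(v^2)$ gives
\begin{align}\label{agmon}
\|v\|_\infty^2\le2\|v\|\|v\|_1\le C\|v\|_1^2,\qquad v\in\HH^1.
\end{align}
The semigroup $S(t)=e^{-tA}$ is contractive for $\|\cdot\|_\infty$, and the spectral theorem gives
\begin{align}\label{smo}
\|S(t)v\|_u\le Ct^{-\frac{u-s}2}\|v\|_s\quad(0\le s\le u\le2),\qquad
\int_0^\infty\|S(t)v\|_1^2\,dt=\tfrac12\|v\|^2.
\end{align}

\begin{as}\label{as-noi}
The process $W$ is a possibly cylindrical Wiener process with respect to a filtration $(\mathcal F_t)$. Its covariance $Q$ is a bounded, self-adjoint, nonnegative operator on $\HH$, and $\|A^{\frac{\beta-1}2}\|_{\LL_2^0}<\infty$ for some $\beta\in(0,1]$. Here $\|B\|_{\LL_2^0}$ is the Hilbert--Schmidt norm of $BQ^{\frac12}$.
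\end{as}

If $B$ is a bounded operator on $\HH$ whose adjoint maps into $\HH^{1-\beta}$, then $BQ^{\frac12}=(A^{\frac{1-\beta}2}B^*)^*A^{\frac{\beta-1}2}Q^{\frac12}$. Hence
\begin{align}\label{hs}
\|B\|_{\LL_2^0}\le C\sup_{\|v\|\le1}\|B^*v\|_{1-\beta}.
\end{align}
For deterministic $\Phi$ and $1\le p<\infty$, the It\^o isometry and the equivalence of Gaussian moments give
\begin{align}\label{ito}
\Big\|\int_a^b\Phi(r)\,dW(r)\Big\|_{L^p(\Omega;\HH)}^2\le C\int_a^b\|\Phi(r)\|_{\LL_2^0}^2\,dr.
\end{align}

\begin{as}\label{as-dri}
We have $F(v)=f\circ v$, where $f:\R\to\R$ is differentiable and, for some $L_f>0$ and some integer $K\ge1$,
\begin{align*}
f'(\xi)\le L_f,\qquad |f(\xi)|\le L_f(1+|\xi|^K),\qquad |f'(\xi)|\le L_f(1+|\xi|^{K-1}).
\end{align*}
\end{as}

\subsection{Finite element method}

Let $V_h\subset\HH^1$, $h\in(0,1)$, be the spaces of continuous piecewise linear functions on a quasi-uniform family of partitions of $\OO$ with mesh size $h$. Let $P^h$ be the orthogonal projection of $\HH$ onto $V_h$, and define $A_h$ on $V_h$ by $\<A_h\chi,\eta\>=\<\partial_x\chi,\partial_x\eta\>$. Set
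\begin{align*}
S^h(t)=e^{-tA_h},\qquad G^h(t)=S(t)-S^h(t)P^h.
\end{align*}
The operator $G^h(t)$ is self-adjoint on $\HH$. Since $\<A_h\chi,\chi\>=\|\chi\|_1^2$, the identity in \eqref{smo} also holds for $S^h$ on $V_h$. We use the following classical estimates:
\begin{align}
\|\chi\|_r&\le Ch^{-r}\|\chi\|,&&\chi\in V_h,\quad 0\le r\le1,\label{inv}\\
\|(I-P^h)v\|_r&\le Ch^{u-r}\|v\|_u,&&0\le r\le1,\quad r\le u\le2,\label{proj}\\
\|G^h(t)v\|&\le Ch^ut^{-\frac{u-s}2}\|v\|_s,&&0\le s\le u\le2,\quad t>0,\label{err}\\
\|S^h(t)P^hv\|_\infty&\le C\|v\|_\infty,&&t\ge0.\label{max}
\end{align}
The first two are the inverse inequality and the projection error, see \cite{Tho06} or \cite[Section 2]{AL16}. The third is the error estimate for the heat equation with nonsmooth data \cite[Chapter 3]{Tho06}. The last combines the maximum-norm stability of $P^h$ \cite{TW83} with that of $S^h$ \cite{CLT94}.

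\begin{lm}\label{ker}
Let Assumptions \ref{as-lap} and \ref{as-noi} hold. For $s\in\{0,1\}$, $s\beta\le\theta\le1+\beta$ and $t>0$,
\begin{align*}
\|A^{-\frac s2}G^h(t)\|_{\LL_2^0}^2\le Ch^{2\theta}t^{\beta+s-\theta-1}.
\end{align*}
\end{lm}

\begin{proof}
Put $r=1-\beta$ and $u=r+\theta$, so that $\max(r,s)\le u\le2$. We have $G^h(t)=(I-P^h)S(t)+P^hG^h(t)$. Applying \eqref{proj} and \eqref{inv}, and then \eqref{smo} and \eqref{err}, we get
\begin{align*}
\|G^h(t)v\|_r\le Ch^{u-r}\|S(t)v\|_u+Ch^{-r}\|G^h(t)v\|\le Ch^\theta t^{-\frac{u-s}2}\|v\|_s.
\end{align*}
Now use \eqref{hs} with $B^*=G^h(t)A^{-\frac s2}$.
\end{proof}

\section{A priori estimate and strong convergence rate}\label{sec-str}

Assumptions \ref{as-lap}--\ref{as-dri} are in force from now on. Define
\begin{align*}
Z(t)=\int_0^tS(t-r)\,dW(r),\qquad Z^h(t)=\int_0^tS^h(t-r)P^h\,dW(r),\qquad w=Z-Z^h.
\end{align*}
The mild solutions of \eqref{spde} and \eqref{fem} are $X=Y+Z$ and $X^h=Y^h+Z^h$, where
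\begin{gather}
Y(t)=S(t)X_0+\int_0^tS(t-r)F(Y(r)+Z(r))\,dr,\label{Y}\\
\partial_tY^h+A_hY^h=P^hF(Y^h+Z^h),\qquad Y^h(0)=P^hX_0.\label{Yh}
\end{gather}
Following \cite{CH19}, we also use the auxiliary process
\begin{align}\label{tY}
\widetilde Y^h(t)=S^h(t)P^hX_0+\int_0^tS^h(t-r)P^hF(X(r))\,dr.
\end{align}

\subsection{A priori estimate}

We begin with the stochastic convolutions. The first bound uses only the boundedness of $Q$.

\begin{lm}\label{sup}
The fields $Z$ and $Z^h$ have continuous versions on $[0,T]\times\overline\OO$, and $\|Z(t)\|_\infty+\|Z^h(t)\|_\infty\le M$ for all $t\in[0,T]$.
\end{lm}

\begin{proof}
Let $z$ be $Z$ or $Z^h$, and let $(\lambda_j,e_j)$ be an orthonormal eigensystem of $A$ or $A_h$, respectively. Then $z(t,x)=\sum_jz_j(t)e_j(x)$ with $z_j(t)=\int_0^te^{-\lambda_j(t-r)}\<e_j,dW(r)\>$. We claim that
\begin{align}\label{incr}
\E|z(t,x)-z(t,y)|^2\le\tfrac12\|Q\|\,|x-y|,\qquad
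\E|z(t+\tau,x)-z(t,x)|^2\le2\|Q\|\sqrt\tau.
\end{align}
By the It\^o isometry, each variance is at most $\|Q\|$ times its value for $Q=I$, so we may take $Q=I$. The $z_j$ are then independent Ornstein--Uhlenbeck processes, with
\begin{align*}
\E z_j(t)^2\le\frac1{2\lambda_j},\qquad
\E|z_j(t+\tau)-z_j(t)|^2\le\frac{1-e^{-\lambda_j\tau}}{\lambda_j}\le\frac2{\lambda_j+\tau^{-1}}.
\end{align*}
In both cases the functions $\lambda_j^{-1/2}\partial_xe_j$ are orthonormal. Bessel's inequality for the indicator of the interval between $x$ and $y$ gives $\sum_j\lambda_j^{-1}(e_j(x)-e_j(y))^2\le|x-y|$. This proves the first bound and, with $y=0$, the convergence of the series in $L^2(\Omega)$.

For the second bound, fix $x$ and $n$, and put
\begin{align*}
v=\sum_{j\le n}\frac{e_j(x)}{\lambda_j+\tau^{-1}}\,e_j,\qquad \sigma=\sum_{j\le n}\frac{e_j(x)^2}{\lambda_j+\tau^{-1}}.
\end{align*}
Then $\sigma=v(x)=\|v\|_1^2+\tau^{-1}\|v\|^2$. By \eqref{agmon}, $\sigma^2\le2\|v\|\|v\|_1\le\sqrt\tau\,\sigma$. Thus $\sigma\le\sqrt\tau$ for every $n$, and \eqref{incr} follows.

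The field $z$ is Gaussian and vanishes at $t=0$. By \eqref{incr} and Kolmogorov's continuity theorem, it has a continuous version with $\E\sup_{t,x}|z(t,x)|^p\le C(p,T,L,\|Q\|)$ for all $p\ge1$.
\end{proof}

\begin{lm}\label{noi}
For $p\ge1$, $0<\gamma<\beta$ and $t\in[0,T]$,
\begin{align*}
\|w(t)\|_{L^p(\Omega;\HH)}\le Ch^\beta,\qquad
\|w(t)\|_{L^p(\Omega;\HH^{-1})}\le Ch^{1+\gamma},\qquad
\|Z^h(t)\|_{L^p(\Omega;\HH^1)}\le Ch^{\beta-1}.
\end{align*}
\end{lm}

\begin{proof}
We apply \eqref{ito} three times, noting that $w(t)=\int_0^tG^h(t-r)\,dW(r)$. Lemma \ref{ker} with $s=0$ and $\theta\in\{0,1+\beta\}$ gives
\begin{align*}
\int_0^t\|G^h(r)\|_{\LL_2^0}^2\,dr\le C\int_0^{h^2}r^{\beta-1}\,dr+Ch^{2+2\beta}\int_{h^2}^\infty r^{-2}\,dr\le Ch^{2\beta}.
\end{align*}
With $s=1$ and $\theta=1+\gamma$, it gives
\begin{align*}
\int_0^t\|A^{-\frac12}G^h(r)\|_{\LL_2^0}^2\,dr\le Ch^{2+2\gamma}\int_0^Tr^{\beta-\gamma-1}\,dr\le Ch^{2+2\gamma}.
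\end{align*}
Finally, the identity in \eqref{smo} for $S^h$, followed by \eqref{hs} and \eqref{inv}, gives
\begin{equation*}
\int_0^t\|A^{\frac12}S^h(r)P^h\|_{\LL_2^0}^2\,dr\le\tfrac12\|P^h\|_{\LL_2^0}^2\le Ch^{2\beta-2}.\qedhere
\end{equation*}
\end{proof}

Next we bound $Y$ and $\widetilde Y^h$ path by path.

\begin{lm}\label{pri}
Almost surely, Eq.~\eqref{Y} has a unique bounded solution. It is adapted, and for $t\in(0,T]$ and $\gamma\in(0,1)$,
\begin{align}
\|Y(t)\|_\infty+\|\widetilde Y^h(t)\|_\infty+\|F(X(t))\|_\infty&\le M,\label{pri1}\\
\|Y(t)\|_1&\le\|S(t)X_0\|_1+M,\label{pri2}\\
\|Y(t)-\widetilde Y^h(t)\|&\le Mt^{-\gamma}h^{2\gamma}.\label{pri3}
\end{align}
\end{lm}

\begin{proof}
The bound on $Y$ is the usual maximum principle. Let $f_R$ equal $f$ on $[-R,R]$ and be extended by constants. It is bounded and has a global Lipschitz constant $\kappa$. With $f_R$ in place of $f$, Picard iteration gives a unique solution $Y$ of \eqref{Y}, which is bounded and adapted. Write $f_R(Y+Z)=bY+f_R(Z)$, where the difference quotient $b$ satisfies $-\kappa\le b\le L_f$. Then
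\begin{align*}
e^{\kappa t}Y(t)=S(t)X_0+\int_0^tS(t-r)\,e^{\kappa r}\big[(b(r)+\kappa)Y(r)+f_R(Z(r))\big]\,dr.
\end{align*}
Since $0\le b+\kappa\le L_f+\kappa$ and $S$ is contractive for $\|\cdot\|_\infty$, Gronwall's inequality yields
\begin{align*}
\|Y(t)\|_\infty\le e^{L_fT}\Big(\|X_0\|_\infty+TL_f\big(1+\sup_{r\le T}\|Z(r)\|_\infty^K\big)\Big)\le M.
\end{align*}
This bound does not depend on $R$, so on almost every path the truncation is inactive for large $R$. Conversely, any bounded solution of \eqref{Y} solves the truncated equation for large $R$. This proves existence, uniqueness and adaptedness.

The growth of $f$ now gives $\|F(X(t))\|_\infty\le M$, and \eqref{tY} and \eqref{max} give $\|\widetilde Y^h(t)\|_\infty\le M$. Estimate \eqref{pri2} follows from \eqref{Y} and \eqref{smo}, because $r^{-1/2}$ is integrable at $0$. Lastly,
\begin{align*}
Y(t)-\widetilde Y^h(t)=G^h(t)X_0+\int_0^tG^h(t-r)F(X(r))\,dr,
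\end{align*}
and \eqref{err} with $s=0$ and $u=2\gamma$ gives \eqref{pri3}.
\end{proof}

\subsection{Strong convergence rate}

Both convergence rates come from the following stability estimate. It is the only place where Eq.~\eqref{Yh} is used, and $Y^h$ enters only through the one-sided Lipschitz condition.

\begin{prop}\label{stab}
Eq.~\eqref{Yh} has a unique solution on $[0,T]$. Put $g=F(Y+Z)-F(Y+Z^h)$. For $t\in(0,T]$ and $\gamma\in(0,1)$,
\begin{align*}
\|Y(t)-Y^h(t)\|\le Mt^{-\gamma}h^{2\gamma}+C\Big(\int_0^T\|g(r)\|_{-1}^2\,dr\Big)^{\frac12}.
\end{align*}
\end{prop}

\begin{proof}
Eq.~\eqref{Yh} is an ordinary differential equation in $V_h$ with a locally Lipschitz right-hand side. On its maximal interval of existence, $e=\widetilde Y^h-Y^h$ satisfies $e(0)=0$ and
\begin{align*}
\partial_te+A_he=P^h\big[g+k+F(\widetilde Y^h+Z^h)-F(Y^h+Z^h)\big],
\end{align*}
where $k=F(Y+Z^h)-F(\widetilde Y^h+Z^h)$. By Lemmas \ref{sup} and \ref{pri}, $\|k(t)\|\le M\|Y(t)-\widetilde Y^h(t)\|\le Mt^{-\gamma}h^{2\gamma}$. Taking the inner product with $e$ and using $f'\le L_f$, we obtain
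\begin{align*}
\tfrac12\tfrac d{dt}\|e\|^2+\|e\|_1^2\le\|g\|_{-1}\|e\|_1+\|k\|\|e\|+L_f\|e\|^2.
\end{align*}
Let $m(t)=\sup_{r\le t}\|e(r)\|$. Young's and Gronwall's inequalities give
\begin{align*}
m(t)^2\le C\int_0^T\|g\|_{-1}^2\,dr+Cm(t)\int_0^T\|k\|\,dr.
\end{align*}
Hence $m(t)\le C\|g\|_{L^2(0,T;\HH^{-1})}+Mh^{2\gamma}$. This excludes blow-up, and adding \eqref{pri3} proves the estimate.
\end{proof}

\begin{tm}\label{strong}
Under Assumptions \ref{as-lap}--\ref{as-dri}, for $p\ge1$ and $t\in(0,T]$,
\begin{align*}
\|X(t)-X^h(t)\|_{L^p(\Omega;\HH)}\le Ct^{-\frac\beta2}h^\beta.
\end{align*}
\end{tm}

\begin{proof}
We may assume $p\ge2$. By Lemmas \ref{sup} and \ref{pri}, $\|g\|_{-1}\le C\|g\|\le M\|w\|$. H\"older's inequality and Lemma \ref{noi} then give $\|g(r)\|_{L^p(\Omega;\HH^{-1})}\le Ch^\beta$. Proposition \ref{stab} with $\gamma=\frac\beta2$ and Minkowski's inequality bound $Y(t)-Y^h(t)$ as required. Since $X-X^h=(Y-Y^h)+w$, Lemma \ref{noi} completes the proof.
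\end{proof}

\section{Remainder estimate and weak convergence rate}\label{sec-wea}

As in \cite{CH19}, the weak rate requires one more derivative of the drift. We impose no upper bound on $K$.

\begin{as}\label{as-two}
The function $f$ is twice differentiable, $K\ge2$, and $|f''(\xi)|\le L_f(1+|\xi|^{K-2})$ for all $\xi\in\R$.
\end{as}

\subsection{Remainder estimate}

The proof of Theorem \ref{strong} did not use the fact that $g$ is measured in $\HH^{-1}$. Using it doubles the rate for the remainders.

\begin{prop}\label{rem}
Under Assumptions \ref{as-lap}--\ref{as-dri} and \ref{as-two}, for $p\ge1$, $0<\gamma<\beta$ and $t\in(0,T]$,
\begin{align*}
\|Y(t)-Y^h(t)\|_{L^p(\Omega;\HH)}\le Ct^{-\gamma}h^{2\gamma}.
\end{align*}
\end{prop}

\begin{proof}
We may assume $p\ge2$. Put $U=Y+Z^h$, which belongs to $\HH^1$ at positive times. Then $g=f(U+w)-f(U)$ and $\|U\|_\infty+\|w\|_\infty\le M$, so Taylor's formula gives $|g-f'(U)w|\le Mw^2$ pointwise. For $\chi\in\HH^1$, the function $f'(U)\chi$ belongs to $\HH^1$. By the product rule and \eqref{agmon},
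\begin{align*}
\|f'(U)\chi\|_1\le M\|\chi\|_1+M\|U\|_1\|\chi\|_\infty\le M(1+\|U\|_1)\|\chi\|_1.
\end{align*}
It follows that
\begin{align*}
|\<g,\chi\>|\le\|w\|_{-1}\|f'(U)\chi\|_1+M\|w\|^2\|\chi\|_\infty
\le M\big[(1+\|U\|_1)\|w\|_{-1}+\|w\|^2\big]\|\chi\|_1.
\end{align*}
By H\"older's inequality, \eqref{pri2} and the three bounds of Lemma \ref{noi},
\begin{align*}
\|g(r)\|_{L^p(\Omega;\HH^{-1})}
\le C\big(1+\|S(r)X_0\|_1+h^{\beta-1}\big)h^{1+\gamma}+Ch^{2\beta}
\le C\big(1+\|S(r)X_0\|_1\big)h^{2\gamma}.
\end{align*}
The last factor in parentheses is square integrable on $(0,T)$ by \eqref{smo}. Proposition \ref{stab} and Minkowski's inequality give the result.
\end{proof}

\subsection{Weak convergence rate}

It remains to show that $w(t)$ is almost uncorrelated with every Lipschitz function of $X(t)$. The next lemma takes the place of Malliavin integration by parts. It uses only the mild form of $X$ and the bound on $F(X)$.

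\begin{lm}\label{dec}
Let Assumptions \ref{as-lap}--\ref{as-dri} hold, and let $\Psi:\HH\to\HH$ have Lipschitz constant $\ell$. For $0<\gamma<\beta$ and $t\in(0,T]$,
\begin{align*}
\big|\E\<\Psi(X(t)),w(t)\>\big|\le C\ell\,h^{2\gamma}.
\end{align*}
\end{lm}

\begin{proof}
For $j\ge0$ put $\tau_j=2^{-j}t$ and
\begin{align*}
w_j=\int_{t-\tau_j}^{t-\tau_{j+1}}G^h(t-r)\,dW(r),\qquad X^{(j)}=S(\tau_j)X(t-\tau_j).
\end{align*}
Then $w(t)=\sum_jw_j$ in $L^2(\Omega;\HH)$. Since $2\gamma\le1+\beta$, Lemma \ref{ker} applies with $s=0$ and $\theta=2\gamma$, and gives
\begin{align*}
\E\|w_j\|^2\le Ch^{4\gamma}\int_{\tau_j/2}^{\tau_j}r^{\beta-2\gamma-1}\,dr\le Ch^{4\gamma}\tau_j^{\beta-2\gamma}.
\end{align*}
The mild form of $X$ gives
\begin{align*}
X(t)-X^{(j)}=\int_{t-\tau_j}^tS(t-r)F(X(r))\,dr+\int_{t-\tau_j}^tS(t-r)\,dW(r).
\end{align*}
By \eqref{hs} and \eqref{smo}, $\|S(r)\|_{\LL_2^0}^2\le Cr^{\beta-1}$. Together with \eqref{pri1}, this yields
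\begin{align*}
\E\|X(t)-X^{(j)}\|^2\le C(\tau_j^2+\tau_j^\beta)\le C\tau_j^\beta.
\end{align*}
Now $X^{(j)}$ is $\mathcal F_{t-\tau_j}$-measurable and $\E[w_j\,|\,\mathcal F_{t-\tau_j}]=0$, so $\E\<\Psi(X^{(j)}),w_j\>=0$. By the Cauchy--Schwarz inequality,
\begin{align*}
\big|\E\<\Psi(X(t)),w(t)\>\big|
\le\sum_{j\ge0}\big|\E\<\Psi(X(t))-\Psi(X^{(j)}),w_j\>\big|
\le C\ell\,h^{2\gamma}\sum_{j\ge0}\tau_j^{\beta-\gamma}.
\end{align*}
The series is geometric and converges because $\gamma<\beta$.
\end{proof}

\begin{tm}\label{weak}
Under Assumptions \ref{as-lap}--\ref{as-dri} and \ref{as-two}, for every $\gamma\in(0,\beta)$ there is a constant $C$ such that, for all $\phi\in\mathcal C_b^2(\HH)$, $t\in(0,T]$ and $h\in(0,1)$,
\begin{align*}
\big|\E\big[\phi(X(t))-\phi(X^h(t))\big]\big|\le C|\phi|_{\mathcal C_b^2}\,t^{-\gamma}h^{2\gamma}.
\end{align*}
\end{tm}

\begin{proof}
All processes are evaluated at time $t$. We have $(X-w)-X^h=Y-Y^h$. Expanding $\phi(X-w)$ about $X$, and comparing it with $\phi(X^h)$ by the mean value theorem, we get
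\begin{align*}
\big|\phi(X)-\phi(X^h)-\<D\phi(X),w\>\big|\le|\phi|_{\mathcal C_b^2}\big(\tfrac12\|w\|^2+\|Y-Y^h\|\big).
\end{align*}
Take expectations. Lemma \ref{noi} gives $\E\|w\|^2\le Ch^{2\beta}$, and Proposition \ref{rem} gives $\E\|Y-Y^h\|\le Ct^{-\gamma}h^{2\gamma}$. Lemma \ref{dec} with $\Psi=D\phi$ gives $|\E\<D\phi(X),w\>|\le C|\phi|_{\mathcal C_b^2}h^{2\gamma}$. The sum of these three bounds proves the theorem.
\end{proof}

\begin{rk}
The hypotheses of \cite[Theorem 4.2]{CH19} imply ours, and that theorem is the case $t=T$. Exponents $\gamma\le0$ follow trivially, since $h<1$. For the stochastic Allen--Cahn equation, Theorem \ref{weak} gives every weak order below $1$ for space-time white noise, and every weak order below $2$ for trace-class noise.
\end{rk}

\end{document}
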